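\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\title{A formula for the minimal entropy of maps on infra-solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\p}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lz}{\mathfrak{z}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}{\triangleleft}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\stepb}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{restated}{Lemma~\ref{shrinkpush}}
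\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
The entropy conjecture is known for all continuous self-maps of infra-nilmanifolds and, under an eigenvalue condition, for those of infra-solvmanifolds of type (R). We prove it for every continuous self-map of every infra-solvmanifold, and more generally of every closed aspherical manifold with virtually solvable fundamental group. In fact we determine the least topological entropy in each homotopy class of self-maps of an infra-solvmanifold. It is attained by a smooth map, and it is given by a formula in the matrices that occur in the averaging formula for Nielsen numbers of Dekimpe and Van den Bussche. It can be positive even when the map acts trivially on real homology and all its iterates have Nielsen number zero.
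\end{abstract}

\maketitle

\section{Introduction}

The topological entropy $h(f)$ of a continuous self-map $f$ of a closed manifold $M$ is the exponential growth rate of the number of distinguishable orbit segments. It is not a homotopy invariant, and one would like to know how much entropy is forced by the homotopy class of $f$. A first candidate comes from the spectral radius $\spr(f)$ of the induced map on $H_*(M,\R)$. The entropy conjecture of Shub \cite{shub} concerns the inequality
\begin{equation}\label{EC}
h(f)\geq \log\spr(f).
\end{equation}
For smooth maps there is a complete answer.

\begin{theorem}[Yomdin \cite{yomdin}]\label{yom}
Inequality \eqref{EC} holds for every $C^\infty$ self-map of a closed smooth manifold.
\end{theorem}

In lower regularity the inequality can fail. A continuous map of degree $2$ on the sphere $S^2$ can have zero entropy, and a non-invertible $C^1$ counterexample was recently announced \cite{openai}. Katok \cite{katok} proposed to put a hypothesis on the manifold instead of on the map: he conjectured \eqref{EC} for all continuous maps when the universal cover of $M$ is homeomorphic to a Euclidean space. A finer problem is to find the least entropy in a given class of maps and to decide whether it is attained. See \cite{ww} for recent work on this question for diffeomorphisms.

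Misiurewicz and Przytycki \cite{mip} proved Katok's conjecture for tori. Marzantowicz and Przytycki extended this to nilmanifolds \cite{mp1} and then to all closed aspherical manifolds with virtually nilpotent fundamental group \cite{mp2}. They also showed that an affine map of an infra-nilmanifold has the least entropy in its homotopy class.

Fel'shtyn and J.B.~Lee \cite[Theorem~5.2]{fl} carried these results over to infra-solvmanifolds of type (R). Their argument rests on Ivanov's inequality \cite{ivanov}
\[ h(f)\geq\limsup_{k\to\infty}\frac1k\log N(f^k), \]
where $N$ denotes the Nielsen number, and it applies when the linear part of an affine map homotopic to $f$ does not have $1$ as an eigenvalue. Without this condition all the numbers $N(f^k)$ may vanish, and homotopic affine maps may have different entropies. The time-$t$ maps of the suspension flow of a hyperbolic toral automorphism show both phenomena.

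In this paper we solve both problems for arbitrary self-maps of arbitrary infra-solvmanifolds. To state our formula we use the work of Dekimpe and Van den Bussche \cite{dv}. They pass to a suitable fully invariant subgroup $K$ of finite index in $\Pi=\pi_1(M)$ and linearise all lifts of $f$ to the corresponding cover at once. This produces integral matrices $A_i(\alpha)$ and $F_i$, recalled in Section~\ref{infra}, for which
\begin{equation}\label{averaging}
N(f^k)=\frac{1}{[\Pi:K]}\sum_{\bar\alpha\in\Pi/K}\ \prod_{i=0}^c\,\lvert\det(I-A_i(\alpha)F_i^k)\rvert .
\end{equation}
We show that the same matrices determine the least entropy. Writing $m(B)$ for the sum of $\log\max(1,|\lambda|)$ over the eigenvalues $\lambda$ of a matrix $B$, counted with multiplicity, we prove in Theorem~\ref{main} that
\[ \min_{g\simeq f}h(g)=\inf_{k\geq1,\ \alpha\in\Pi}\ \frac1k\sum_{i=0}^c m\big(A_i(\alpha)F_i^k\big), \]
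and that the minimum is attained by a $C^\infty$ map. The lower bound holds on any closed aspherical manifold with fundamental group $\Pi$. As a consequence, Katok's conjecture is true for all closed manifolds with virtually solvable fundamental group (Corollary~\ref{ec}).

The lower bound is the main part of the work. It cannot be obtained by counting periodic points, since there may be none. Instead we show that a map of small entropy allows one to push chains to infinity, at small cost, in a solvable Lie group. In Section~\ref{push} we bound that cost from below by an induction on the dimension of the group. In Section~\ref{special} we explain how the earlier results fit into the formula.

\section{Infra-solvmanifolds}\label{infra}

An \emph{infra-solvmanifold} is a closed manifold of the form $\Pi\backslash G$, where $G$ is a simply connected solvable Lie group and $\Pi$ is a torsion free, discrete and cocompact subgroup of $G\rtimes C$ for some compact group $C\subseteq\Aut(G)$. Simply connected groups are understood to be connected. The fundamental groups that occur are exactly the torsion free polycyclic-by-finite groups, and every isomorphism between fundamental groups of infra-solvmanifolds is induced by a diffeomorphism \cite[Section~1]{baues}. The dimension of $\Pi\backslash G$ is the Hirsch length of $\Pi$.

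From now on $\Pi$ is a torsion free polycyclic-by-finite group and $\p$ is an endomorphism of $\Pi$. We write $\tau_\alpha$ for the conjugation $x\mapsto\alpha x\alpha^{-1}$.

\subsection{Linearisations}

By \cite[Section~4.2]{dv}, $\Pi$ has a fully invariant subgroup $K$ of finite index which is the fundamental group of an $\mathcal{NR}$-solvmanifold in the sense of Keppelmann and McCord \cite{km}. Let $N_1$ be the isolator of $[K,K]$ in $K$. This group is nilpotent, and the isolators $N_i$ of the terms of its lower central series give a series
\[ 1=N_{c+1}\nor N_c\nor\cdots\nor N_1\nor N_0=K\nor\Pi \]
of fully invariant subgroups. For $0\leq i\leq c$, let $F_i$ and $A_i(\alpha)$ be the maps induced by $\p$ and by $\tau_\alpha$ on the free abelian group $N_i/N_{i+1}$. These are the matrices in \eqref{averaging}, which is \cite[Corollary~4.13]{dv} applied to $f^k$.

It is convenient to allow other series as well. Given an endomorphism $\psi$ of $\Pi$, take any subnormal series of $\psi$-invariant subgroups with finite or abelian factors. The \emph{eigenvalues of $\psi$} are the eigenvalues, with multiplicity, of the maps induced on the abelian factors tensored with $\Q$. This list is unchanged by refinement. By Schreier's refinement theorem for groups with operators it is therefore independent of the series; compare \cite[Lemma~4.2]{dv}. We define $m(\psi)$ from this list in the same way as for a matrix.

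\begin{definition}
We put
\[ \eta(\p):=\inf_{k\geq1,\ \alpha\in\Pi}\frac1k\,m(\tau_\alpha\p^k)
=\inf_{k\geq1,\ \alpha\in\Pi}\frac1k\sum_{i=0}^c m\big(A_i(\alpha)F_i^k\big). \]
\end{definition}

This number does not depend on $K$, and it does not change when $\p$ is composed with an inner automorphism.

\begin{lemma}\label{image}
Let $\p_n$ be the restriction of $\p$ to $\Pi_n:=\p^n(\Pi)$. Then $\tau_\alpha\p^k$ and $\tau_{\p^n(\alpha)}\p_n^k$ have the same nonzero eigenvalues for all $\alpha\in\Pi$ and $k\geq1$. In particular $\eta(\p_n)=\eta(\p)$. Moreover, $\p_n$ is injective for large $n$.
\end{lemma}

\begin{proof}
The map $\tau_\alpha\p^k$ is trivial on $\ker\p$, and it induces $\tau_{\p(\alpha)}\p_1^k$ on $\Pi/\ker\p\cong\Pi_1$. A series passing through $\ker\p$ gives the first claim for $n=1$, and the general case follows by induction. The Hirsch lengths of the groups $\Pi_n$ are eventually constant. From then on $\ker\p_n$ is finite, hence trivial.
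\end{proof}

\subsection{The algebraic hull}

We denote linear algebraic groups defined over $\R$ by bold letters, their groups of real points by the corresponding ordinary letters, and the identity component of a Lie group $H$ by $H^\circ$. An \emph{algebraic hull} of $\Pi$ is a group $\mathbf H$ containing $\Pi\subseteq H$ as a Zariski dense subgroup, such that the unipotent radical $\mathbf U$ contains its own centraliser and has dimension equal to the Hirsch length of $\Pi$. We use the following facts.

\begin{itemize}
\item[(H1)] An algebraic hull exists. If $\mathbf T$ is a Levi subgroup of $\mathbf H$, then $\Pi\backslash H/T$ is an infra-solvmanifold with universal cover $H/T\cong U$ and covering group $\Pi$ \cite[Theorems~A.1 and~1.2]{baues}.
\item[(H2)] The Zariski closure of a finite index subgroup of $\Pi$ is a hull of that subgroup. A surjective morphism between torsion free polycyclic-by-finite groups extends uniquely to an $\R$-morphism between their hulls \cite[Section~4]{dere}.
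\end{itemize}

\begin{lemma}\label{submersion}
Every surjective morphism between the fundamental groups of two infra-solvmanifolds is induced by a smooth submersion.
\end{lemma}

\begin{proof}
The extension $\mathbf H\to\mathbf H_1$ given by (H2) is surjective. So it maps $\mathbf U$ onto $\mathbf U_1$, and a Levi subgroup $\mathbf T$ onto a Levi subgroup $\mathbf T_1$. The resulting equivariant map $H/T\to H_1/T_1$ is the surjective morphism of Lie groups $U\to U_1$, which is a submersion. Now use (H1).
\end{proof}

\subsection{A Lie group model for injective endomorphisms}

Models of the following kind are known, see Wilking \cite{wilking}. We give a construction because we need to keep track of eigenvalues.

\begin{prop}\label{model}
Suppose that $\p$ is injective. Then $\Pi$ is a discrete cocompact subgroup of a Lie group $L=G\rtimes C$, with $G$ simply connected solvable, $C$ compact and $C^\circ$ abelian, such that the following hold.
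\begin{enumerate}
\item $\p$ extends to an automorphism $\Psi=\tau_d\circ\Phi$ of $L$, where $d\in G$ and $\Phi$ preserves both $G$ and $C$.
\item For all $\alpha\in\Pi$ and $k\geq1$, the eigenvalues of $\tau_\alpha\p^k$ are those of the map $(\tau_\alpha\Psi^k)_*$ induced on the Lie algebra $\Lg$ of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\p(\Pi)$ has finite index in $\Pi$. By (H2), $\p$ extends to an isomorphism $\Psi$ from $\mathbf H$ onto the Zariski closure of $\p(\Pi)$. This closure has the same dimension and the same number of components as $\mathbf H$, so $\Psi$ is an automorphism of $\mathbf H$.

Let $\Gamma$ be a fully invariant subgroup of finite index in $\Pi$ which is contained in $H^\circ$, for instance the group generated by all $j$-th powers for a suitable $j$. It is Zariski dense in the Zariski identity component $\mathbf H^0$, which is solvable. Hence $[\Gamma,\Gamma]$ is Zariski dense in $\mathbf V:=[\mathbf H^0,\mathbf H^0]\subseteq\mathbf U$. The unipotent, split and anisotropic parts of the commutative group $\mathbf H^0/\mathbf V$ give a decomposition
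\[ H^\circ/V=U/V\times T_s\times T_c, \]
in which $T_s$ is a vector group and $T_c$ is a compact torus. Every $\R$-automorphism of $\mathbf H$ preserves the three factors.

By Zariski density, the real Mal'cev completion of $[\Gamma,\Gamma]$ maps onto $V$, and $(\Gamma/[\Gamma,\Gamma])\otimes\R$ maps onto $U/V$. Since $\dim U$ is the Hirsch length of $\Gamma$, both maps are isomorphisms. Let $W$ be the linear span of the image of $\Gamma$ in $U/V\times T_s$. Then also $W\cong(\Gamma/[\Gamma,\Gamma])\otimes\R$. Let $G$ be the preimage of $W$ in $H^\circ$. It is a closed, simply connected solvable group. The automorphisms $\Psi$ and $\tau_\alpha$ map $\Gamma$ into itself, so they preserve $W$ and $G$. Computing eigenvalues with the series formed by $\Pi$, $\Gamma$ and the lower central series of $[\Gamma,\Gamma]$, we obtain (2).

The image of $\Gamma$ in $W$ is a lattice, and the kernel of $\Gamma\to W$ contains the lattice $[\Gamma,\Gamma]$ of $V$ with finite index. So $\Gamma$ is discrete and cocompact in the preimage of $W\times T_c$. Let $L$ be the closure of $G\Pi$ in the Lie group $H$. It follows that $\Pi$ is discrete and cocompact in $L$, and that $L/G$ is compact with abelian identity component. In particular $L$ has finitely many components, so $\Psi(L)\subseteq L$ forces $\Psi(L)=L$.

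A maximal compact subgroup $C$ of $L$ maps onto $L/G$, and any two are conjugate \cite[Chapter~XV]{hoch}. As $G$ has no nontrivial compact subgroups, $L=G\rtimes C$. Hence $\Psi(C)=dCd^{-1}$ for some $d\in G$, which gives (1).
\end{proof}

In this situation we identify $G$ with $L/C$ and give it an $L$-invariant Riemannian metric. Then $\Pi$ acts freely and isometrically on $G$, and $\Pi\backslash G$ is an infra-solvmanifold. If $a\in G$ commutes with $C$, the map $yC\mapsto\Psi(y)da^{-1}C$ is well defined. In other words, the map
\begin{equation}\label{affine}
\tilde g_a:G\to G:\ y\mapsto d\,\Phi(y)\,a^{-1}
\end{equation}
is \emph{$\p$-equivariant}: it satisfies $\tilde g_a\circ\gamma=\p(\gamma)\circ\tilde g_a$ for all $\gamma\in\Pi$.

\section{Topological entropy}

We collect what we need about entropy; a general reference is \cite{walters}. Let $X$ be a connected closed manifold or a connected finite polyhedron, and let $f:X\to X$ be continuous. For a finite open cover $\mathcal U$ of $X$, let $n_k(\mathcal U)$ be the least number of sets of the form
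\begin{equation}\label{cylinder}
U_0\cap f^{-1}(U_1)\cap\dots\cap f^{-k}(U_k),\qquad U_j\in\mathcal U,
\end{equation}
that cover $X$. Then $h(f)=\sup_{\mathcal U}\lim_k\frac1k\log n_k(\mathcal U)$.

Entropy does not increase on passing to a factor, and it does not change on restricting $f$ to a closed set containing $f(X)$. If $f$ is a smooth map of a closed manifold and the sum of its positive Lyapunov exponents is at most $\sigma$ at every point, then $h(f)\leq\sigma$. This is Ruelle's inequality \cite{ruelle} combined with the variational principle.

Let $\tilde f$ be a lift of $f$ to the universal cover $\tilde X$, on which $\pi_1(X)$ acts by covering transformations. The \emph{endomorphism induced by $f$} is the unique $\p$ for which $\tilde f$ is $\p$-equivariant. Another lift changes it by an inner automorphism. Our lower bound uses entropy only through the following standard estimate, whose argument goes back to Manning \cite{manning} and Bowen \cite{bowen}.

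\begin{lemma}\label{count}
Let $Y\subseteq\tilde X$ be compact and let $\sigma>h(f)$. There are a compact set $D\subseteq\tilde X$ and a constant $\kappa$ such that, for every $k\geq0$, the set $\tilde f^k(Y)$ is covered by at most $\kappa e^{\sigma k}$ translates of $D$.
\end{lemma}

\begin{proof}
Let $\delta$ be a Lebesgue number of a cover of $X$ by evenly covered open sets. Choose a finite cover $\mathcal U$ by connected open sets $U$ such that $U$ and $f(U)$ have diameter less than $\delta/2$. Let $D$ be a compact set containing one sheet over each $U\in\mathcal U$.

If $f(U)$ meets $U'$, where $U,U'\in\mathcal U$, then $f(U)\cup U'$ lies in an evenly covered set. So the image under $\tilde f$ of a sheet over $U$ meets at most one sheet over $U'$. By induction, the part of a sheet over $U_0$ which lies above the set \eqref{cylinder} is mapped by $\tilde f^k$ into a single sheet over $U_k$. Since $Y$ is covered by finitely many sheets, the lemma follows from the definition of $h(f)$.
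\end{proof}

\section{An entropy formula on infra-solvmanifolds}

We can now state our main result.

\begin{theorem}[Entropy formula]\label{main}
Let $X$ be an aspherical closed manifold or finite polyhedron with polycyclic-by-finite fundamental group $\Pi$. Let $f:X\to X$ be a continuous map inducing the endomorphism $\p$. Then
\[ h(f)\geq\eta(\p). \]
If $X$ is an infra-solvmanifold, then $f$ is homotopic to a $C^\infty$ map of entropy $\eta(\p)$, so that
\[ \min_{g\simeq f}h(g)=\inf_{k\geq1,\ \alpha\in\Pi}\ \frac1k\sum_{i=0}^c m\big(A_i(\alpha)F_i^k\big). \]
\end{theorem}

Here $\Pi$ is automatically torsion free, because $X$ is aspherical and finite dimensional. We construct the smooth map in this section and prove the lower bound in Section~\ref{lower}.

\begin{cor}\label{ec}
Every $f$ as in Theorem~\ref{main} satisfies $h(f)\geq\log\spr(f)$. In particular, this inequality holds for every continuous self-map of a closed aspherical manifold with virtually solvable fundamental group.
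\end{cor}

\begin{proof}
The space $X$ is homotopy equivalent to an infra-solvmanifold $M$. Let $g$ be a $C^\infty$ self-map of $M$ which induces $\p$ and has entropy $\eta(\p)$. By Theorems~\ref{yom} and~\ref{main},
\[ \log\spr(f)=\log\spr(g)\leq h(g)=\eta(\p)\leq h(f). \]
The last statement follows because solvable Poincar\'e duality groups are polycyclic \cite{bieri}.
\end{proof}

\begin{example}\label{cubic}
The matrix
\[ S=\begin{pmatrix}0&1&0\\0&0&1\\-1&3&0\end{pmatrix} \]
has eigenvalues $r_1=2\cos\frac{2\pi}9$, $r_2=2\cos\frac{4\pi}9$ and $r_3=2\cos\frac{8\pi}9$. The commuting matrices $A=S^2$ and $B=S-I$ belong to $\mathrm{SL}_3(\Z)$, and the corresponding eigenvalues of $B$ are $-1/r_3$, $-1/r_1$ and $-1/r_2$. Let $M$ be the solvmanifold of type (R) with fundamental group $\Z^3\rtimes_A\Z$, and let $f$ be a map inducing $\p(z,j)=(Bz,j)$.

Since $F_0=1$ and $A_0$ is trivial, \eqref{averaging} gives $N(f^k)=0$ for all $k$. By the Wang sequence, $M$ has the real homology of $S^1\times S^3$ and $f$ acts on it as the identity. So neither Nielsen numbers nor homology detect any entropy.

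Put $u=\log r_1$ and $w=\log|r_3|$, so that $\log r_2=-u-w$. With $t=2j/k$ we have
\[ \tfrac1k\,m(A^jB^k)=\tfrac12\big(|tu-w|+|t(u+w)+u|+|tw+u+w|\big). \]
This convex function of $t$ is minimal at $t=-u/(u+w)$. Theorem~\ref{main} gives
\[ \min_{g\simeq f}h(g)=\frac{u^2+uw+w^2}{u+w}\approx0.803. \]
For comparison, the map that acts as $B$ on each torus fibre has entropy $u+w\approx1.058$.
\end{example}

\subsection{Locating the infimum}

We first express $\eta(\p)$ in terms of the Lie group model. For $y\in L$, we write $\Ad(y)$ for the adjoint action of $y$ on $\Lg$.

\begin{lemma}\label{convex}
Suppose that $\p$ is injective, and use the notation of Proposition~\ref{model}.
\begin{enumerate}
\item For all $y\in L$ and $k\geq1$ we have $m(\Ad(y)\Phi_*^k)\geq k\,\eta(\p)$. Equality holds if $1$ is not an eigenvalue of $\Ad(y)\Phi_*^k$.
\item There is an $a\in G$ which commutes with $C$ and satisfies $m(\Ad(a)\Phi_*)=\eta(\p)$.
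\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Sigma\subseteq\Aut(\Lg)$ generated by $\Ad(L)$ and $\Phi_*$ is virtually solvable. Let $R$ be the identity component, as a Lie group, of its real Zariski closure. Then $R$ is solvable and contains $\Ad(L^\circ)$, and $\Sigma\cap R$ is normal in $\Sigma$ of some finite index $r$. By Lie's theorem, $R$ is triangular in some basis of $\Lg\otimes\C$. The logarithms of the moduli of the diagonal entries define a morphism $\chi:R\to\R^{\dim G}$. On $R$ we have $m=\mu\circ\chi$, where $\mu(w)=\sum_i\max(0,w_i)$.

The kernel of $\chi$ consists of the elements of $R$ whose eigenvalues all have modulus one. So it contains $\Ad(C)\cap R$ and is normalised by $\Sigma$. Conjugation therefore gives a linear action of the finite group $\Sigma/(\Sigma\cap R)$ on the vector space $\chi(R)$. This action preserves $\mu$ and the subspace $\mathcal V:=\chi(\Ad(G))$, and
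\begin{equation}\label{onto}
\Lg\to\mathcal V:\ v\mapsto\chi(\Ad(\exp v))
\end{equation}
is a $\Sigma$-equivariant linear surjection. The vector $w_0:=\frac1r\chi(\Phi_*^r)$ is fixed by $\Sigma$, because the commutator of $\Phi_*^r$ with an element of $\Ad(C)$ lies in $\Ad(C)\cap R$.

The function $\mu$ is nonnegative, convex and piecewise linear. So it attains a minimum $\mu_0$ on $w_0+\mathcal V$. By averaging over the finite group, it does so at a point $w_0+\beta$ where $\beta\in\mathcal V$ is fixed by $\Sigma$.

Let $B=\Ad(y)\Phi_*^k$. Then $B^r\in R$ has the form $\Ad(x)\Ad(x')\Phi_*^{kr}$ with $x\in G$ and $x'\in C$, and necessarily $\Ad(x')\in R$. Hence
\begin{equation}\label{point}
\tfrac1{kr}\,\chi(B^r)\in w_0+\mathcal V,
\end{equation}
and so $m(B)\geq k\mu_0$. The point \eqref{point} is fixed by $B$. If $B$ does not have the eigenvalue $1$, then by \eqref{onto} it fixes no nonzero vector of $\mathcal V$. In that case the point \eqref{point} equals $w_0+\beta$, and $m(B)=k\mu_0$.

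To finish (1) we show that $\mu_0=\eta(\p)$. By Proposition~\ref{model}(2) and the above, $\eta(\p)\geq\mu_0$. The morphism $\chi\circ\Ad$ maps $L^\circ$ onto $\mathcal V$, so the image of the cocompact subgroup $\Pi\cap L^\circ$ comes within a bounded distance of every point of $\mathcal V$. If $r$ divides $k$, then $\chi(\Psi_*^k)\in kw_0+\mathcal V$. We can thus choose $\alpha_k\in\Pi\cap L^\circ$ with
\[ \chi\big((\tau_{\alpha_k}\Psi^k)_*\big)=k(w_0+\beta)+O(1). \]
Letting $k\to\infty$ gives $\eta(\p)\leq\mu_0$.

For (2), take a preimage $v$ of $\beta$ under \eqref{onto}. After averaging over $C$, we may assume that $C$ fixes $v$. Put $a=\exp v$. Since $\Phi_*$ fixes $\beta$, we get $\chi((\Ad(a)\Phi_*)^r)=r(w_0+\beta)$, and so $m(\Ad(a)\Phi_*)=\mu_0$.
\end{proof}

\subsection{A smooth map of least entropy}

\begin{prop}\label{upper}
Let $M$ be an infra-solvmanifold with fundamental group $\Pi$. Every endomorphism $\p$ of $\Pi$ is induced by a $C^\infty$ map $g:M\to M$ with $h(g)\leq\eta(\p)$.
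\end{prop}

\begin{proof}
Suppose first that $\p$ is injective. Identify $M$ with $\Pi\backslash G$, take $a$ as in Lemma~\ref{convex}(2), and let $g$ be induced by the map $\tilde g_a$ of \eqref{affine}. In a left invariant frame, the derivative of $\tilde g_a$ equals $\Ad(a)\Phi_*$ everywhere. So the sum of the positive Lyapunov exponents of $g$ is $m(\Ad(a)\Phi_*)=\eta(\p)$ at every point, and $h(g)\leq\eta(\p)$.

In general we use induction on $\dim M$. If $\p$ is not injective, then $\Pi_1=\p(\Pi)$ is the fundamental group of an infra-solvmanifold $M_1$ of smaller dimension, possibly a point. By induction and Lemma~\ref{image}, $\p_1$ is induced by a smooth map $g_1$ with $h(g_1)\leq\eta(\p)$.

By Lemma~\ref{submersion}, there is a submersion $Q:M\to M_1$ inducing $\p:\Pi\to\Pi_1$. Let $J:M_1\to M$ be a smooth map inducing the inclusion. Then $QJ$ is smoothly homotopic to $g_1$. A submersion between closed manifolds is a smooth fibre bundle, so we can lift this homotopy and arrange that $QJ=g_1$. Now $g:=JQ$ induces $\p$, its image lies in $J(M_1)$, and $gJ=Jg_1$. Hence $h(g)=h(g|_{J(M_1)})\leq h(g_1)$.
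\end{proof}

\section{Pushing chains in solvable Lie groups}\label{push}

In this section $G$ is any simply connected solvable Lie group; it need not contain a lattice. Such a group is diffeomorphic to a Euclidean space, and its connected Lie subgroups are closed and simply connected \cite[Chapter~XII]{hoch}. By a \emph{character} we mean a continuous morphism $G\to\R$, and we use the same letter for its differential.

By Lie's theorem there are characters $\lambda_1,\dots,\lambda_{\dim G}$ such that the eigenvalues of $\Ad(g^{-1})$ have moduli $e^{\lambda_i(g)}$. For $v\in\Lg$ we put
\[ \Lambda_G(v):=m\big(\Ad(\exp(-v))\big)=\sum_i\max(0,\lambda_i(v)). \]

\subsection{Weighted sizes}

Fix a left invariant Riemannian metric on $G$, with open unit ball $B_G$ about the identity. Integrals are taken with respect to left Haar measure. For a character $\xi$ and a bounded set $Y\subseteq G$, define the \emph{size}
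\[ |Y|_\xi:=\inf\Big\{\sum_{y\in S}e^{-\xi(y)}\ \Big|\ S\subseteq G\text{ finite},\ Y\subseteq SB_G\Big\}. \]
Size is monotone and subadditive, and $|gY|_\xi=e^{-\xi(g)}|Y|_\xi$.

\begin{lemma}\label{size}
The following hold, where $\lesssim$ and $\asymp$ allow constant factors independent of $Y$.
\begin{enumerate}
\item If $y\in Y$, then $e^{-\xi(y)}\lesssim|Y|_\xi$. For a fixed bounded set $E$, we have $|YE|_\xi\lesssim|Y|_\xi$.
\item For a fixed bounded open neighbourhood $D$ of the identity, $|Y|_\xi\asymp\int_{YD}e^{-\xi}$.
\item For a fixed morphism $\psi:G_1\to G$ and $Y\subseteq G_1$, we have $|\psi(Y)|_\xi\lesssim|Y|_{\xi\circ\psi}$.
\item For a fixed connected subgroup $G_1\subseteq G$ and $Y\subseteq G_1$, the sizes of $Y$ in $G_1$ and in $G$ are comparable.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (3) hold because $\xi$ is bounded on $B_G$, and because $B_GE$ and $\psi(B_{G_1})$ are covered by finitely many unit balls. In (2), the integral over $yB_GD$ is a constant multiple of $e^{-\xi(y)}$, which gives one inequality. For the other, take a symmetric open neighbourhood $D'\subseteq D$ of the identity with $D'D'\subseteq B_G$, and a maximal family of disjoint sets $yD'$ with $y\in Y$. The corresponding balls $yB_G$ cover $Y$. Finally, (4) follows from (3) and the inclusion $yB_G\cap G_1\subseteq y'(B_GB_G\cap G_1)$, valid for any $y'\in yB_G\cap G_1$.
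\end{proof}

\begin{notation}
A \emph{chain} is a finite singular chain with coefficients in $\Z/2$, and homology is taken with these coefficients. The support of a chain is the union of the images of its simplices. In inclusions, products of sets and sizes, a chain stands for its support. For example, $b\subseteq cE$ says that the support of $b$ lies in the product of the support of $c$ with $E$. In degree zero, $\partial c=0$.
\end{notation}

The size of a chain thus depends only on its support. This is what allows us to work with maps that are merely continuous.

\begin{definition}\label{defpush}
A nonzero character $\xi$ is \emph{pushing} if there is a constant $\kappa$ with the following property. For every $\ell>0$ there is a compact set $E\subseteq G$ such that every chain $c\subseteq\ker\xi$ of degree at most $\dim G$ admits a chain $b$ with
\[ b\subseteq cE,\qquad |b|_\xi\leq\kappa\,|c|_\xi,\qquad c+\partial b\subseteq\{\xi\geq\ell\}\cup(\partial c)E. \]
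\end{definition}

One should think of $b$ as the track of a homotopy that moves $c$ above level $\ell$. The point of the definition is that $\kappa$ does not depend on $\ell$. The obvious way to push is by right multiplication with $\exp(tv)$, where $\xi(v)=1$, and this works when $\Lambda_G(v)<1$. The aim of this section is to show that one cannot do essentially better.

\begin{theorem}\label{key}
If $\xi$ is a pushing character of $G$, then there exists $v\in\Lg$ with $\xi(v)=1$ and $\Lambda_G(v)\leq1$.
\end{theorem}

The proof alternates between Definition~\ref{defpush} and a second notion.

\begin{definition}
A character $\xi$ is \emph{shrinking} if there is a compact set $E\subseteq G$ such that every chain $c$ in $G$ of degree at most $\dim G$ can be written as $c=c'+\partial b+r$, with
\[ c',b\subseteq cE,\qquad r\subseteq(\partial c)E,\qquad |c'|_\xi\leq\tfrac12|c|_\xi. \]
\end{definition}

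In both definitions we may assume that $E$ contains the identity. The next lemma is proved in the Appendix.

\begin{lemma}\label{shrinkpush}
If $\xi$ is shrinking, then $\xi\neq0$ and $\theta\xi$ is pushing for some $\theta\in(0,1)$.
\end{lemma}

\subsection{Passing to a smaller group}

Fix a character $\xi$ and a vector $v\in\Lg$ with $\xi(v)=1$, and write $a^t=\exp(tv)$. Decompose
\[ \Lg=\Ln^+\oplus\Lz\oplus\Ln^- \]
into the sums of the generalised eigenspaces of $-\ad v$ for the eigenvalues with positive, zero and negative real part. These are subalgebras, $\Lz$ contains $v$ and normalises $\Ln^\pm$, and $\Ln^\pm\subseteq[\Lg,\Lg]$. So $\Ln^\pm$ are nilpotent and all characters vanish on them. Let $N^\pm$, $Z$ and $P$ be the connected subgroups with Lie algebras $\Ln^\pm$, $\Lz$ and $\Lp=\Lz\oplus\Ln^-$. We set
\[ G_0:=Z\cap\ker\xi,\qquad P_0:=P\cap\ker\xi,\qquad \xi_0:=-\sum_{\lambda_i(v)>0}\lambda_i. \]
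The groups $G_0$ and $P_0$ are connected and are normalised by $a^t$. Note that $\xi_0$ is a character of $G$, with $\xi_0(v)=-\Lambda_G(v)$.

\begin{lemma}\label{coordinates}
The multiplication maps $N^+\times P\to G$ and $G_0\times N^-\to P_0$ are diffeomorphisms. In the coordinates $g=na^tp$, with $n\in N^+$, $t\in\R$ and $p\in P_0$, a left Haar measure on $G$ is
\[ e^{t\Lambda_G(v)}e^{-\xi_0(p)}\,dn\,dt\,dp. \]
In the coordinates $nx$, a left Haar measure on the subgroup $N^+G_0$ is $e^{-\xi_0(x)}\,dn\,dx$.
\end{lemma}

\begin{proof}
In left invariant frames, the derivative of $(n,y)\mapsto ny$ is $(v_1,v_2)\mapsto\Ad(y^{-1})v_1+v_2$. Its determinant is that of $\Ad(y^{-1})$ on $\Lg/\Lp$, namely $e^{-\xi_0(y)}$. So $N^+\times P\to G$ is a local diffeomorphism. The same computation gives the Haar measures once we know that this map is bijective.

The discrete group $N^+\cap P$ is normalised, hence centralised, by the connected group $\{a^t\}$. Since $a^tna^{-t}\to1$ as $t\to\infty$ for all $n\in N^+$, it is trivial. For surjectivity, let $I$ be the last nontrivial term of the derived series of $G$. By induction on the dimension, applied to $G/I$, we have $G=N^+IP$. Moreover $I=(I\cap N^+)(I\cap P)$, because $I$ is abelian and its Lie algebra is $\ad v$-invariant. Hence $G=N^+P$.

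This argument works for any vector $v$. Applied to $P$ and $-v$, it gives $P=N^-\rtimes Z$, and so $P_0=N^-\rtimes G_0$.
\end{proof}

The next proposition is the heart of the proof. Using the expanding subgroup $N^+$ together with a degree argument is an idea from \cite{mip,mp1}. Here the argument is carried out with a chain in $G_0$ as a parameter, so that it retains information about the neutral directions.

\begin{prop}\label{slice}
If $\xi$ is pushing and $\Lambda_G(v)>1$, then the restriction of $\xi_0$ to $G_0$ is shrinking.
\end{prop}

\begin{proof}
Put $\eps=\Lambda_G(v)-1>0$. By Lemma~\ref{coordinates}, every $g\in G$ has a unique expression
\[ g=\nu(g)\,\pi(g)\,n^-a^{\xi(g)},\qquad\nu(g)\in N^+,\ \pi(g)\in G_0,\ n^-\in N^-. \]
The restriction of $\pi$ to $P_0$ is a morphism onto $G_0$. For $n\in N^+$, $x\in G_0$, $g\in G$ and $p\in P_0$ we have
\begin{equation}\label{rules}
\nu(nxg)=nx\nu(g)x^{-1},\qquad\pi(nxg)=x\pi(g),\qquad\pi(na^tp)=a^t\pi(p)a^{-t}.
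\end{equation}

Let $\ell\geq1$, to be chosen at the end, and let $E$ be the corresponding set from Definition~\ref{defpush}. Choose a bounded open set $E_0\subseteq G_0$ containing $\pi(E)$. Let $z$ be a nonzero chain in $G_0$ of degree at most $\dim G_0$, and consider the open subsets $Y=zE_0$ and $Y_0=(\partial z)E_0$ of $G_0$. In this proof, the constants in $\lesssim$ depend neither on $z$ nor on $\ell$.

\stepb{Step 1.} Thickening $z$ in the expanding directions.

\medskip

Let $\Omega$ be a compact symmetric neighbourhood of the identity in $N^+$ which contains $x(B_{N^+}\cup\nu(E))x^{-1}$ for every $x$ in the support of $z$. The nilpotent group $N^+$ has polynomial volume growth, so there is a $j\geq1$ with $\vol(\Omega^{j+3})\leq2\vol(\Omega^j)$.

The compact set $\Omega^{j+1}$ lies in the interior $O$ of $\Omega^{j+2}$. Let $q$ be a chain in $O$ representing the fundamental class in $H_{\dim N^+}(O,O\setminus\Omega^{j+1})$; see \cite[Lemma~3.27]{hatcher}. For every $n\in\Omega^j$, we then have
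\begin{equation}\label{localdegree}
[q]\neq0\ \text{ in }H_*(N^+,N^+\setminus\{n\})\qquad\text{and}\qquad n\notin(\partial q)\Omega.
\end{equation}

Let $c$ be the image of the cross product $q\times z$ under multiplication. It is a chain in $N^+G_0\subseteq\ker\xi$ of degree at most $\dim G$, with $c\subseteq qz$ and $\partial c\subseteq(\partial q)z\cup q(\partial z)$. Since $cB_{N^+}B_{G_0}\subseteq\Omega^{j+3}zB_{G_0}$, Lemmas~\ref{size} and~\ref{coordinates} give $|c|_\xi\lesssim\vol(\Omega^j)\,|z|_{\xi_0}$. As $\xi$ is pushing, there is a chain $b\subseteq qzE$ with
\begin{gather}
|b|_\xi\lesssim\vol(\Omega^j)\,|z|_{\xi_0},\label{sizeb}\\
c+\partial b\subseteq\{\xi\geq\ell\}\cup(\partial q)zE\cup q(\partial z)E.\label{boundaryb}
\end{gather}

\stepb{Step 2.} Choosing a small slice of $b$.

\medskip

For $n\in N^+$ and $t\in\R$, let $S_{n,t}$ be the set of $p\in P_0$ for which $na^tp$ lies in the support of $b$. Let $I(n,t)$ be the integral of $e^{-\xi_0}$ over $\{p\in P_0\mid na^tp\in bB_G\}$. The latter set contains $S_{n,t}(B_G\cap P_0)$, so $|S_{n,t}|_{\xi_0}\lesssim I(n,t)$. By Lemma~\ref{coordinates} and \eqref{sizeb},
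\[ \int_{N^+}\int_\R e^{\eps t}I(n,t)\,dt\,dn=\int_{bB_G}e^{-\xi}\lesssim\vol(\Omega^j)\,|z|_{\xi_0}. \]
We can therefore fix $n\in\Omega^j$ and $t\in(\ell-1,\ell)$ with $|S_{n,t}|_{\xi_0}\lesssim e^{-\eps\ell}|z|_{\xi_0}$. By Lemma~\ref{size}(3), the same bound holds for $\pi(S_{n,t})$.

The eigenvalues of $\ad v$ on $\Lz$ are purely imaginary. So conjugation by $a^t$ is a Lipschitz automorphism of $G_0$ with Lipschitz constant $\lesssim\ell^{\dim G}$, and it preserves $\xi_0$. Covering $B_{G_0}$ by balls whose radius is the inverse of this constant, we see that it multiplies sizes by a factor $\lesssim\ell^{(\dim G)^2}$. By \eqref{rules}, the set $\pi(na^tS_{n,t})=a^t\pi(S_{n,t})a^{-t}$ lies in $Y$. Its unit neighbourhood, intersected with $Y$, is thus an open set $Y_1$ with
\begin{equation}\label{sizeY}
\pi(na^tS_{n,t})\subseteq Y_1\subseteq Y,\qquad|Y_1|_{\xi_0}\lesssim\ell^{(\dim G)^2}e^{-\eps\ell}\,|z|_{\xi_0}.
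\end{equation}

\stepb{Step 3.} The slice carries the class of $z$.

\medskip

Put $Y'=Y_0\cup Y_1$. We claim that $[z]=0$ in $H_*(Y,Y')$. Consider the following open subsets of $N^+\times\R\times Y$:
\begin{align*}
\mathcal X_1&=\{(n',t',y)\mid t'<t\},\\
\mathcal X_2&=\{(n',t',y)\mid n'\neq n\text{ or }t'>t\text{ or }y\in Y'\}.
\end{align*}
Their union $\mathcal X$ is the complement of $\{(n,t)\}\times(Y\setminus Y')$.

The map $\omega=(\nu,\xi,\pi)$ sends $qzE$ into $N^+\times\R\times Y$. A point in the support of $b$ with $\nu=n$ and $\xi=t$ lies in $na^tS_{n,t}$, so $\omega(b)\subseteq\mathcal X$. Moreover $\omega(c+\partial b)\subseteq\mathcal X_2$. Indeed, by \eqref{rules} and \eqref{localdegree}, the three sets in \eqref{boundaryb} satisfy $\xi>t$, $\nu\neq n$ and $\pi\in Y_0$, respectively. Hence $\omega(c)$ represents zero in $H_*(\mathcal X,\mathcal X_2)$.

On the other hand, $\omega(c)$ is the chain $q\times z$ placed at level $t'=0$, and so it lies in $\mathcal X_1$. By excision it represents zero in $H_*(\mathcal X_1,\mathcal X_1\cap\mathcal X_2)$. This pair is the product
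\[ (N^+,N^+\setminus\{n\})\times(-\infty,t)\times(Y,Y'). \]
The claim now follows from \eqref{localdegree} and the K\"unneth formula.

By the exact sequence of the triple $(Y,Y',Y_0)$ and excision, the class of $z$ in $H_*(Y,Y_0)$ comes from $H_*(Y_1,Y_1\cap Y_0)$. This means that
\[ z=z'+\partial b'+r,\qquad z'\subseteq Y_1,\quad b'\subseteq zE_0,\quad r\subseteq(\partial z)E_0. \]
By \eqref{sizeY}, we can fix $\ell$, independently of $z$, so large that $|z'|_{\xi_0}\leq\frac12|z|_{\xi_0}$. Since $E_0$ depends only on $\ell$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
We use induction on $\dim G$. If $\dim G=1$, then $\Lambda_G=0$ and there is nothing to prove. In general, the nonnegative piecewise linear function $\Lambda_G$ attains its minimum on the hyperplane $\{\xi=1\}$ at some $v$. Suppose that $\Lambda_G(v)>1$.

By Proposition~\ref{slice}, $\xi_0$ is shrinking on $G_0$. By Lemma~\ref{shrinkpush} it is nonzero there, and $\theta\xi_0$ is pushing on $G_0$ for some $\theta\in(0,1)$. Since $\dim G_0<\dim G$, there is a vector $u$ in the Lie algebra of $G_0$ with
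\[ \Lambda_{G_0}(u)\leq1<\theta^{-1}=\xi_0(u). \]

The composition factors of the $\Lz$-module $\Lg\otimes\C$ that belong to $\Lz\otimes\C$ are those with $\lambda_i(v)=0$. The Lie algebra of $G_0$ contains $[\Lz,\Lz]$, so
\[ \Lambda_{G_0}(u)=\sum_{\lambda_i(v)=0}\max(0,\lambda_i(u)). \]
For small $\delta>0$ it follows that
\[ \Lambda_G(v+\delta u)=\Lambda_G(v)+\delta\big(\Lambda_{G_0}(u)-\xi_0(u)\big)<\Lambda_G(v). \]
As $\xi(v+\delta u)=1$, this contradicts the choice of $v$.
\end{proof}

\section{The lower bound}\label{lower}

It remains to turn the iterates of $f$ into a way of pushing chains.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{upper}, and because maps of an aspherical space which induce the same endomorphism are homotopic, it suffices to prove that $h(f)\geq\eta(\p)$. Fix $\sigma>\sigma'>h(f)$.

\stepb{Step 1.} Transferring the iterates of $f$ to a Lie group.

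\medskip

By Lemma~\ref{image}, we can choose $n$ such that $\p_n$ is injective, and $\eta(\p_n)=\eta(\p)$. Let $G$, $\Phi$ and $d$ be given by Proposition~\ref{model} for $\Pi_n$ and $\p_n$. The Zariski closure of $\langle\Phi_*\rangle$ in $\Aut(\Lg)=\Aut(G)$ is an abelian Lie group with finitely many components. So there is an $l\geq\max(1,n)$ for which $\Phi^l|_G$ lies on a one-parameter subgroup of $\Aut(G)$. The $l$-th iterate of the map \eqref{affine} with $a=1$ has the form
\[ \mathcal A(y)=d_l\,\Phi^l(y),\qquad d_l\in G, \]
and is $\p_n^l$-equivariant.

Let $\tilde f$ be the $\p$-equivariant lift of $f$. Since $X$ and $\Pi_n\backslash G$ are aspherical, there are continuous maps $Q:\tilde X\to G$ and $J:G\to\tilde X$ which are equivariant for $\p^l:\Pi\to\Pi_n$ and for the inclusion $\Pi_n\to\Pi$, respectively. Define self-maps of $G$ by
\[ g_0=\mathrm{Id},\qquad g_j=Q\circ\tilde f^{\,l(j-1)}\circ J\quad(j\geq1). \]
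They have the following two properties, with constants independent of $j$.
\begin{itemize}
\item[(a)] The distance between $g_{j+1}(x)$ and $\mathcal A(g_j(x))$ is bounded for $x\in G$.
\item[(b)] The image under $g_j$ of any unit ball is covered by $\lesssim e^{\sigma'lj}$ unit balls.
\end{itemize}
For (a), note that $Q\tilde f^l$ and $\mathcal AQ$ are equivariant for the same morphism. The distance between them is therefore a continuous $\Pi$-invariant function on $\tilde X$, hence bounded. This settles $j\geq1$, and the same argument for $QJ$ and $\mathcal A$ settles $j=0$. For (b), take a compact set $Y\subseteq G$ such that every unit ball lies in a $\Pi_n$-translate of $Y$. Apply Lemma~\ref{count} to $J(Y)$. By equivariance, the image of a unit ball is covered by $\lesssim e^{\sigma'lj}$ isometric copies of the compact set $Q(D)$.

\stepb{Step 2.} Constructing a pushing character.

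\medskip

Using the one-parameter subgroup through $\Phi^l$, form the simply connected solvable group $\hat G=G\rtimes\R$, with projection $\zeta:\hat G\to\R$ and an element $s$ such that
\[ \zeta(s)=1,\qquad s^{-1}xs=\Phi^l(x)\quad\text{for all }x\in G. \]
We claim that $\xi:=\sigma l\,\zeta$ is a pushing character of $\hat G$.

Put $\Theta_j(x)=(sd_l^{-1})^jg_j(x)$ for $x\in G$. Then $\zeta(\Theta_j(x))=j$ and
\[ \Theta_j(x)^{-1}\Theta_{j+1}(x)=s\,\mathcal A(g_j(x))^{-1}g_{j+1}(x). \]
By (a), these elements lie in a compact set independent of $j$ and $x$. Choose a continuous map $\rho:\hat G\times[0,1]\to\hat G$ with $\rho(y,0)=1$ and $\rho(y,1)=y$. Define a continuous map $\Theta:G\times[0,\infty)\to\hat G$ by
\[ \Theta(x,j+t)=\Theta_j(x)\,\rho\big(\Theta_j(x)^{-1}\Theta_{j+1}(x),t\big),\qquad0\leq t\leq1. \]
There is a compact set $E\subseteq\hat G$, containing the identity, with
\[ \Theta(\{x\}\times[j,j+1])\subseteq\Theta_j(x)E\subseteq xE^{j+1}\qquad\text{for all $x$ and $j$.} \]

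Given $\ell$, take an integer $k\geq\ell/(\sigma l)$. For a chain $c$ in $G=\ker\xi$, let $b$ be the image of $c\times[0,k]$ under $\Theta$. Then $b\subseteq cE^k$ and $c+\partial b\subseteq\{\xi\geq\ell\}\cup(\partial c)E^k$. By (b) and Lemma~\ref{size},
\[ |b|_\xi\leq\sum_{j<k}|\Theta_j(c)E|_\xi\lesssim\sum_{j<k}e^{-\sigma lj}\,|g_j(c)|_\xi\lesssim\sum_{j\geq0}e^{-(\sigma-\sigma')lj}\,|c|_\xi. \]
Here $\Theta_j(c)$ and $g_j(c)$ denote the images of the support of $c$. The constants do not depend on $c$ or $k$, which proves the claim.

\stepb{Step 3.} Conclusion.

\medskip

By Theorem~\ref{key} and rescaling, there is a vector $w$ in the Lie algebra of $\hat G$ with $\zeta(w)=1$ and $\Lambda_{\hat G}(w)\leq\sigma l$. Write $\exp(-w)=xs^{-1}$ with $x\in G$. This element acts on $\Lg$ as $\Ad(x)\Phi_*^l$, and it acts trivially on the quotient by $\Lg$. So Lemma~\ref{convex}(1) gives
\[ l\,\eta(\p)\leq m(\Ad(x)\Phi_*^l)=\Lambda_{\hat G}(w)\leq\sigma l. \]
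As $\sigma>h(f)$ was arbitrary, $\eta(\p)\leq h(f)$.
\end{proof}

\section{Infra-nilmanifolds and infra-solvmanifolds of type (R)}\label{special}

We finish with two situations in which no infimum is needed. They contain the cases that were known before.

Suppose first that $M$ is an infra-nilmanifold. We can then compute eigenvalues with the lower central series of a fully invariant nilpotent subgroup of finite index. On its factors $\Pi$ acts through a finite group. Since $(\tau_\alpha\p^k)^j=\tau_{\beta_j}\p^{kj}$ for some $\beta_j\in\Pi$, the exterior powers of the maps induced by $(\tau_\alpha\p^k)^j$ and by $\p^{kj}$ have comparable norms, uniformly in $j$. So $m(\tau_\alpha\p^k)=k\,m(\p)$ for all $\alpha$ and $k$. Theorem~\ref{main} becomes $\min_{g\simeq f}h(g)=m(\p)$, which is the formula of Marzantowicz and Przytycki \cite[Theorem~B]{mp2}.

On a general infra-solvmanifold, any nonzero term of the averaging formula \eqref{averaging} realises the infimum.

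\begin{prop}\label{essential}
Let $f$ be a self-map of an infra-solvmanifold. Suppose that $k\geq1$ and $\alpha\in\Pi$ satisfy $\prod_{i=0}^c\det(I-A_i(\alpha)F_i^k)\neq0$. Then
\[ \min_{g\simeq f}h(g)=\frac1k\sum_{i=0}^c m\big(A_i(\alpha)F_i^k\big). \]
\end{prop}

\begin{proof}
The hypothesis says that $1$ is not an eigenvalue of $\tau_\alpha\p^k$. By Theorem~\ref{main}, we have to show that $m(\tau_\alpha\p^k)=k\,\eta(\p)$. Lemma~\ref{image} reduces this to the case where $\p$ is injective. There it follows from Proposition~\ref{model}(2) and the equality case of Lemma~\ref{convex}(1).
\end{proof}

For manifolds of type (R), the case $k=1$, $\alpha=1$ is the situation studied by Fel'shtyn and Lee \cite{fl}. By \eqref{averaging}, Proposition~\ref{essential} applies exactly when $N(f^k)\neq0$ for some $k$. Example~\ref{cubic} shows that the least entropy can be positive in the remaining case, already for manifolds of type (R).

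\appendix
\section*{Appendix}

This appendix contains the proof of the lemma left open in Section~\ref{push}. The chain map $T$ below raises the value of $\xi$, as do the chain endomorphisms in the work of Bieri and Renz \cite{br}. In addition we have to control its effect on sizes.

\begin{restated}
If $\xi$ is shrinking, then $\xi\neq0$ and $\theta\xi$ is pushing for some $\theta\in(0,1)$.
\end{restated}

\begin{proof}
If $c$ is a single point, then $r=0$, so $c'$ is homologous to $c$ and hence nonzero. For $\xi=0$ this would give $|c'|_\xi\geq1=|c|_\xi$. Thus $\xi\neq0$. From now on we write $|\cdot|$ for $|\cdot|_\xi$. All operators below need only be defined in degrees at most $\dim G$.

\stepb{Step 1.} Iterating the hypothesis.

\medskip

We show that there is a constant $\kappa$ with the following property. For every $\eps>0$ there are a compact set $E_\eps$ and a constant $\kappa(\eps)$ such that every chain $c$ of degree at most $\dim G$ admits a chain $b\subseteq cE_\eps$ with
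\begin{equation}\label{iterated}
|b|\leq\kappa|c|,\qquad|c+\partial b|\leq\eps|c|+\kappa(\eps)|\partial c|.
\end{equation}
Put $c_0=c$, and use the hypothesis to write $c_j=c_{j+1}+\partial b_j+r_j$. Inductively we have $c_j\subseteq cE^j$, $\partial c_j\subseteq(\partial c)E^j$ and $|c_j|\leq2^{-j}|c|$. Also $|b_j|\leq|c_jE|\lesssim2^{-j}|c|$. Take $k$ with $2^{-k}\leq\eps$ and put $b=\sum_{j<k}b_j$. Then $c+\partial b=c_k+\sum_{j<k}r_j$, where the last sum lies in $(\partial c)E^k$. This gives \eqref{iterated}.

\stepb{Step 2.} Shrinking the simplices of a discrete model.

\medskip

Let $\mathcal N\subseteq G$ be a maximal set of points at mutual distance at least $1$. Let $R_k$ be the vector space over $\Z/2$ whose basis consists of the tuples $\sigma=(s_0,\dots,s_k)$ of points of $\mathcal N$ with diameter at most $3$. With the usual boundary map, $R_*$ is a chain complex. Put $w(\sigma)=e^{-\xi(s_0)}$. The weights of the faces of $\sigma$ are comparable to $w(\sigma)$. We call a linear map from $R_k$ to singular chains \emph{bounded} if there is a compact set $E'$ such that the image of every $\sigma$ lies in $s_0E'$.

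Every compact subset of $G$ lies in a compact contractible one. Using left translations and induction on the degree, we obtain a bounded chain map $\iota$ from $R_*$ to singular chains which sends each vertex to the corresponding point.

We claim that for each $k\leq\dim G$ there is a constant $\kappa_k$ with the following property. For every $\eps>0$ there is a bounded linear map $D_0$, defined in degrees at most $k$ and raising the degree by one, such that $T_0:=\iota+\partial D_0+D_0\partial$ satisfies
\begin{equation}\label{cells}
|D_0\sigma|\leq\kappa_k\,w(\sigma),\qquad|T_0\sigma|\leq\eps\,w(\sigma)
\end{equation}
for all basis elements $\sigma$ of degree at most $k$.

Suppose that $D_0$ has been constructed in degrees below $k$, with a number $\eps'\leq\eps$ in place of $\eps$. For $k=0$ there is nothing to suppose. For $\sigma$ of degree $k$, the chain $c=\iota\sigma+D_0\partial\sigma$ has boundary $T_0\partial\sigma$. Hence
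\[ |c|\leq\kappa'w(\sigma),\qquad|\partial c|\leq\kappa'\eps'w(\sigma), \]
where $\kappa'$ does not depend on $\eps'$. Apply Step~1 with $\eps_1=\eps/(2\kappa')$, and define $D_0\sigma$ to be the resulting chain $b$. Then $D_0$ is bounded, $|D_0\sigma|\leq\kappa\kappa'w(\sigma)$, and
\[ |T_0\sigma|=|c+\partial b|\leq\big(\tfrac\eps2+\kappa(\eps_1)\kappa'\eps'\big)w(\sigma). \]
Since $\eps_1$ does not depend on $\eps'$, we may choose $\eps'$ so small that the right hand side is at most $\eps w(\sigma)$. This proves the claim. We use it with $k=\dim G$.

\stepb{Step 3.} A chain map that shrinks and rises.

\medskip

Call a singular simplex \emph{small} if it lies in an open ball of radius $\frac12$. Subdivision provides a chain map $\mathrm{sd}$ from all chains to chains of small simplices, and a chain homotopy from the identity to $\mathrm{sd}$, neither of which enlarges supports \cite[proof of Proposition~2.21]{hatcher}. Choose for every point of $G$ a point of $\mathcal N$ at distance less than $1$. Applying this choice to the vertices of small simplices gives a chain map $\rho$ into $R_*$. Put $T=T_0\circ\rho\circ\mathrm{sd}$.

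The support of $Tc$ lies in the union of the chains $T_0\sigma$, where $\sigma$ has the same degree as $c$ and $s_0\in cB_G$. The number of such $\sigma$ with $s_0$ in a given ball of radius $2$ is uniformly bounded, so the sum of their weights is $\lesssim|c|$. By \eqref{cells}, $|Tc|\lesssim\eps|c|$. Furthermore, by Lemma~\ref{size}(1), every point $y$ of $T_0\sigma$ satisfies $e^{-\xi(y)}\lesssim\eps e^{-\xi(s_0)}$. The constants in these two estimates do not depend on $\eps$. We can therefore fix $\eps$ so small that, for all $c$ and $t$,
\begin{equation}\label{T}
|Tc|\leq\tfrac12|c|,\qquad\text{and}\qquad c\subseteq\{\xi\geq t\}\ \Longrightarrow\ Tc\subseteq\{\xi\geq t+1\}.
\end{equation}

The chain map $T_0\rho$ preserves the augmentation and moves supports a bounded distance. By induction on the degree we define, for each small simplex $\Delta$, a chain $D_1\Delta$ with boundary $\Delta+T_0\rho\Delta+D_1\partial\Delta$. This is a reduced cycle within a bounded distance of $\Delta$, so it can be filled within a bounded distance of $\Delta$, as in the construction of $\iota$. Combining $D_1$ with the subdivision homotopy, we get a linear map $D$ and a compact set $E_1$, containing the identity, such that
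\[ c+Tc=\partial Dc+D\partial c,\qquad Tc\subseteq cE_1,\qquad Dc\subseteq cE_1. \]

\stepb{Step 4.} Pushing.

\medskip

Let $t_1$ be the maximum of $\xi$ on $E_1$, and choose $\theta\in(0,1)$ with $e^{(1-\theta)t_1}<2$. Given $\ell$, take an integer $k\geq\ell/\theta$. For $c\subseteq\ker\xi$, put $b=\sum_{j<k}DT^jc$. Then $b\subseteq cE_1^k$, and by \eqref{T},
\[ c+\partial b=T^kc+\sum_{j<k}DT^j\partial c\ \subseteq\ \{\theta\xi\geq\ell\}\cup(\partial c)E_1^k. \]
On $T^jc\subseteq cE_1^j$ we have $\xi\leq jt_1$. Using \eqref{T} once more, we find
\[ |b|_{\theta\xi}\lesssim\sum_{j<k}|T^jc|_{\theta\xi}\lesssim\sum_{j\geq0}e^{(1-\theta)jt_1}\,2^{-j}\,|c|_\xi\lesssim|c|_{\theta\xi}, \]
where the last step uses that $\xi$ vanishes on $c$. The constants depend neither on $c$ nor on $\ell$, so $\theta\xi$ is pushing.
\end{proof}

\end{document}
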